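# The Guarded Adjacent Fragment with Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the satisfiability and finite satisfiability problems for the guarded adjacent fragment extended with counting quantifiers. Both problems are NExpTime-complete with three variables, and undecidable with four. If no counting formula has more than two free variables, then decidability is restored, however many variables are used elsewhere, and both problems are Tower-complete.

## 1 Introduction

The *guarded adjacent fragment*, here denoted $\mathcal{GA}$, is the part of first-order logic in which every quantifier is relativized by an atom containing all the free variables in its scope, and in which neighbouring arguments of a predicate have indices differing by at most one. We write $\mathcal{GAC}$ for its extension with counting quantifiers. Here are two sentences of $\mathcal{GAC}$:

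*No editor assigns more than three referees to a paper she handles*
$$\forall x_1x_2\,(\mathrm{handles}(x_1,x_2)\to\exists^{\le 3}x_3\,\mathrm{assigns}(x_1,x_2,x_3))\tag{1}$$

*Whoever reviews a paper is assigned to it by exactly one editor*
$$\forall x_1x_2\,(\mathrm{reviews}(x_1,x_2)\to\exists^{=1}x_3\,\mathrm{assigns}(x_3,x_2,x_1)).\tag{2}$$

Thus we may count at either end of a relation. We may not count in the middle: the atom $\mathrm{assigns}(x_1,x_3,x_2)$ is not adjacent.

The guarded fragment is due to Andréka, van Benthem and Németi [1]. Grädel [6] showed that its satisfiability problem is 2-ExpTime-complete, and that functionality statements make it undecidable with just three variables. With two variables, counting does no harm: the resulting logic $\mathcal{GC}^2$, which contains the description logic $\mathcal{ALCQI}$, has ExpTime-complete satisfiability and finite satisfiability problems [9, 12]. To combine guards, counting and higher arities, one therefore needs a further restriction. The description logic $\mathcal{DLR}^\pm$, for instance, limits the use of projections that share attributes [2].

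Restricting the order of arguments is another possibility. The fluted fragment, where arguments appear in the order of their quantification, remains decidable with counting [14]. It contains (1), but not (2), and it does not contain $\mathcal{GC}^2$. The adjacent fragment of Bednarczyk, Kojelis and Pratt-Hartmann [3, 4] extends both the fluted and the two-variable fragments. Those authors proved it decidable, showed that $\mathcal{GA}$ is 2-ExpTime-complete, and asked about counting. Kojelis [10] answered the question for the unguarded logic: finite satisfiability is undecidable with three variables, and general satisfiability with four. This does not settle the guarded case, which to our knowledge has remained open. Nor does Grädel's argument, which ties elements into cycles in a way that adjacency forbids.

We show that the answer depends on the number of free variables of a counting formula, which we call its *rank*. The counting formulas of $\mathcal{GC}^2$ have rank one; those in (1) and (2) have rank two. With rank at most two and any number of variables, the satisfiability and finite satisfiability problems are Tower-complete (Theorem 13). For the three-variable fragment of $\mathcal{GAC}$ they are NExpTime-complete (Theorem 11), in contrast to the unguarded case. With four variables, a single quantifier $\exists^{\le1}$ of rank three makes both problems undecidable (Theorem 14).

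## 2 Preliminaries

We identify tuples with words, and write $\tilde w$ for the reversal of $w$. A function $f:[1,m]\to[1,n]$ is *adjacent* if $|f(i+1)-f(i)|\le1$ for all $i<m$. It is a *walk* if it is also surjective. For $w=a_1\cdots a_n$, put $w^f=a_{f(1)}\cdots a_{f(m)}$. When $f$ is a walk, we say that $w$ *generates* $w^f$. A word is *primitive* if no shorter word generates it. A *defect* of $w$ is a pair $\langle i,j\rangle$ with $i<j$ such that $a_i\cdots a_j$ is a palindrome. We need the following results of Pratt-Hartmann.

**Lemma 1** ([15]).

(a) *Every word is generated by a primitive word, unique up to reversal.*

(b) *A word is non-primitive if and only if it has one of the forms* (i) $xaay$, (ii) $b\tilde xaxby$, (iii) $yb\tilde xaxb$, (iv) $yaxb\tilde xaxbz$, *where $a,b$ are letters and $x,y,z$ are words.*

(c) *Let $w$ be primitive and let $f,g:[1,m]\to[1,|w|]$ be walks. Then $w^f=w^g$ if and only if every pair $\langle f(i),g(i)\rangle$ lies in the equivalence closure of the set of defects of $w$.*

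The *primitive length* of a word is the length of its primitive generator. Whether a word of given length has any one of the forms (i)–(iv) depends only on its defects. For example, (iv) says that $\langle i,i+2r\rangle$ and $\langle i+r,i+3r\rangle$ are defects for some $i,r\ge1$. A palindrome of length at least 2 is never primitive.

Signatures are relational, and equality is allowed. Write $\mathbf x_n$ for $x_1\cdots x_n$. An atom is *adjacent* if it has the form $p(\mathbf x_n^f)$ with $f$ adjacent. The logic $\mathcal{GAC}$ is the least set of formulas containing the adjacent atoms and closed under Boolean combinations and the following rule. Let $\gamma$ be an adjacent atom (the *guard*) whose variables are exactly $x_h,\dots,x_n$, and let $\varphi\in\mathcal{GAC}$ have its free variables among these. Then $\mathcal{GAC}$ contains:

- $\exists x_j\cdots x_n(\gamma\wedge\varphi)$ and $\forall x_j\cdots x_n(\gamma\to\varphi)$, for $h\le j\le n$;
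- $\exists^{\ge C}x_n(\gamma\wedge\varphi)$ and $\exists^{\le C}x_n(\gamma\wedge\varphi)$, for $C\ge1$, provided $h<n$.

The latter are *counting formulas* of *rank* $n-h$. Numbers are written in binary. As is customary for $\mathcal{GC}^2$, rank zero is excluded. Without counting formulas we obtain $\mathcal{GA}$, up to re-indexing and vacuous quantifiers. A superscript, as in $\mathcal{GAC}^n$, restricts the variables to $x_1,\dots,x_n$. A subscript, as in $\mathcal{GAC}_r$, restricts the rank to at most $r$. Note that $\mathcal{GAC}^3\subseteq\mathcal{GAC}_2$.

We suppress trivial guards $x_n=x_n$, use $\exists^{=1}$ as an abbreviation, and write $\gamma\wedge\alpha\to\beta$ for $\gamma\to(\alpha\to\beta)$. Some sentences are displayed using variables $y$, $\bar w=w_1\cdots w_m$ and $z$. Their official form is obtained by renaming those that occur as $x_1,x_2,\dots$, either from left to right or from right to left.

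Put $\mathrm{tow}(0)=2$ and $\mathrm{tow}(k+1)=2^{\mathrm{tow}(k)}$. The class Tower consists of the problems solvable in time $\mathrm{tow}(e(n))$ for some elementary function $e$. Allowing non-determinism does not change it [18].

## 3 The decidability of counting of rank two

The upper bounds are obtained in two stages. We first reduce $\mathcal{GAC}^3$ to two-variable logic with counting and one equivalence relation. We then reduce $\mathcal{GAC}_2^n$ to $\mathcal{GAC}_2^{n-1}$ for every $n\ge4$, keeping the domain fixed. Matching lower bounds follow in Section 3.3.

For the induction to go through, we work in Sections 3.1 and 3.2 with a slightly larger language. For each $m\ge2$ we add an $m$-ary logical predicate $\mathrm{pal}$, always interpreted as the set of palindromes. It may occur in adjacent atoms, but not as a guard. With a single argument, $\mathrm{pal}$ stands for $\top$.

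A sentence is in *normal form* if it is a conjunction of sentences of the forms
$$\exists x_1\,p(x_1),\qquad \forall\mathbf x_m(\gamma\to\beta),\qquad \forall\mathbf x_{m-1}\big(p(\mathbf x_{m-1})\to Qx_m\,q(\mathbf x_m)\big).$$
Here $p,q$ are non-logical, $\gamma$ is a guard with variables $x_1,\dots,x_m$, and $\beta$ is quantifier-free. In the third form, $m\ge2$ and $Q$ is $\exists$, $\exists^{\ge C}$ or $\exists^{\le C}$, with $Q=\exists$ if $m\ge4$. No proposition letters occur.

**Lemma 2.** *There is a non-deterministic polynomial-time procedure mapping $\mathcal{GAC}_2^n$-sentences to normal-form $\mathcal{GAC}_2^n$-sentences, such that the input has a model over a domain $A$ if and only if some output does.*

*Proof.* Move negations inward, writing each upper bound as $\exists^{\le C}x_m(\gamma\wedge\neg\psi)$ with $\psi$ itself so treated. Every quantifier construct is then monotone in its subformula $\psi$.

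Replace an innermost quantified subformula $\theta$ by a fresh atom $p(\bar x)$, where $\bar x$ lists the free variables of $\theta$ in order. Add the conjunct $\forall\bar x(p(\bar x)\to\theta)$, with indices shifted to start at 1. If $\theta$ is universal, this conjunct can be rewritten in the second form. If $\theta$ has a single existential or counting quantifier, replace its body by a fresh atom $q(\mathbf x_m)$. Then add $\forall\mathbf x_m(\gamma\to\psi\vee q(\mathbf x_m))$ in the case of an upper bound, and $\forall\mathbf x_m(q(\mathbf x_m)\to\gamma\wedge\psi)$ otherwise. A longer existential block is first split into single quantifiers, using a fresh guard for each intermediate tuple.

Repeat until the original sentence is propositional. Finally, guess the values of all proposition letters and simplify, rejecting if the propositional part is false. By monotonicity, any model of an output yields a model of the input. Conversely, a model of the input expands to a model of some output, by letting each fresh predicate denote the formula it replaces. ∎

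### 3.1 The logic $\mathcal{GAC}^3$

Let $\mathcal C^2\mathrm{1E}$ be two-variable logic with counting quantifiers and one predicate $E$ interpreted as an equivalence relation. Its satisfiability and finite satisfiability problems are in NExpTime [13].

The idea of the reduction is to take ordered pairs as elements. A triple $abc$ becomes the two pairs $ba$ and $bc$, which are equivalent because they have the same first component.

**Lemma 3.** *From a normal-form $\mathcal{GAC}^3$-sentence $\varphi$ we can compute in polynomial time a $\mathcal C^2\mathrm{1E}$-sentence $\varphi^\dagger$ that is (finitely) satisfiable if and only if $\varphi$ is.*

*Proof.* Replace each pal-atom by a conjunction of equalities, possibly including $x_1=x_3$. In conjuncts with fewer than three variables, increase all indices by one. Every guard now contains $x_2$, and every conjunct of the third form quantifies $x_3$ last.

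Write $\eta[ijk]$ for the result of substituting $x_i,x_j,x_k$ for $x_1,x_2,x_3$ in $\eta$. We omit $k$ if $x_3$ does not occur. Let $Z$ be the set of adjacent atoms obtained by such substitutions from the non-equality atoms of $\varphi$. Let $Z_2$ consist of those without $x_3$, and $Z_3$ of those containing all three variables. We use a unary predicate $P_\zeta$ for each $\zeta\in Z_2$, a binary predicate $R_\eta$ for each $\eta\in Z_3$, and a binary predicate $I$.

For $\eta\in Z$, define $\eta^\dagger$ to be $R_\eta(u,v)$ if $\eta\in Z_3$, $P_{\eta[21]}(u)$ if $\eta\in Z_2$, and $P_{\eta[112]}(v)$ otherwise. In the last case $\eta$ does not contain $x_1$, by adjacency. Translate $x_1=x_2$, $x_2=x_3$, $x_1=x_3$ and $x_i=x_i$ by $I(u,u)$, $I(v,v)$, $u=v$ and $\top$ respectively. Extend $\dagger$ to Boolean combinations.

The three kinds of conjunct of $\varphi$ are translated as
$$\exists u\,p^\dagger,\qquad\forall uv\,\big(E(u,v)\to(\gamma\to\beta)^\dagger\big),\qquad\forall u\,\big(p^\dagger\to Qv\,(E(u,v)\wedge q^\dagger)\big),$$
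where $p$ and $q$ stand for the relevant atoms. Let $\varphi^\dagger$ be the conjunction of these translations with the following statements, universally quantified, for all $\zeta\in Z_2$ and $\eta\in Z_3$:

- **(A1)** $I$ is the graph of an involution with exactly one fixed point in each $E$-class;
- **(A2)** $I(u,v)\to(P_\zeta(u)\leftrightarrow P_{\zeta[21]}(v))$;
- **(A3)** $E(u,v)\wedge I(v,v)\to(P_{\zeta[11]}(u)\leftrightarrow P_\zeta(v))$;
- **(A4)** $E(u,v)\to(R_\eta(u,v)\leftrightarrow R_{\eta[321]}(v,u))$;
- **(A5)** $R_\eta(u,u)\leftrightarrow P_{\eta[212]}(u)$;
- **(A6)** $E(u,v)\wedge I(u,u)\to(R_\eta(u,v)\leftrightarrow P_{\eta[112]}(v))$.

Suppose $\mathfrak A\models\varphi$. On $A\times A$, let $E$ relate pairs with the same first component, and let $I$ relate $ba$ to $ab$. Let $P_\zeta$ hold of $ba$ when $\mathfrak A\models\zeta[b,a]$, and let $R_\eta$ hold of $\langle ba,bc\rangle$ when $\mathfrak A\models\eta[a,b,c]$. This is a model of $\varphi^\dagger$, finite if $\mathfrak A$ is.

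Conversely, suppose $\mathfrak B\models\varphi^\dagger$, and write $u'$ for the image of $u$ under $I$. The $E$-classes and the two-element orbits of $I$ form a multigraph. We remove its loops and multiple edges by a standard voltage covering [8].

Let $G$ be the additive group of finitely supported functions from the two-element orbits to $\mathbb Z_3$. For each such orbit $\{u,u'\}$, let $\varepsilon$ map one member to the indicator function of the orbit, and the other to its negative. Let $\varepsilon$ map fixed points to $0$. By (A1), $\varepsilon$ is injective on each $E$-class.

Put $A=(B/E)\times G$, which is finite if $B$ is. For $b=\langle K,g\rangle$ write $K_b=K$, and for $u\in K_b$ define $b\cdot u=\langle[u']_E,\,g+\varepsilon(u)\rangle$. Then
$$u\mapsto b\cdot u\text{ is injective on }K_b,\qquad b\cdot u=b\iff u'=u,\qquad(b\cdot u)\cdot u'=b.\tag{3}$$

For $u,v\in K_b$, say that $\langle\zeta,b,u\rangle$ *presents* the ground atom $\zeta(b,b\cdot u)$, with the truth value of $P_\zeta(u)$. Likewise, $\langle\eta,b,u,v\rangle$ presents $\eta(b\cdot u,b,b\cdot v)$, with the truth value of $R_\eta(u,v)$. We claim that all presentations of a ground atom have the same value.

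If $b\cdot u$, $b$, $b\cdot v$ are not distinct, then by (3) either $u=v$ or one of $u,v$ is fixed. In that case (A4)–(A6) turn a presentation of the second kind into one of the first kind with the same value. So we may disregard such presentations, and three cases remain.

- *The atom contains three distinct elements.* Then $b$ is the only one that occurs next to both of the others. By (3), the only presentations are some $\langle\eta,b,u,v\rangle$ and $\langle\eta[321],b,v,u\rangle$. Apply (A4).
- *The atom contains two distinct elements.* The only presentations are some $\langle\zeta,b,u\rangle$ and $\langle\zeta[21],b\cdot u,u'\rangle$. Apply (A2).
- *The atom contains one element.* Let $\langle\zeta,b,u\rangle$ present it. By (A2) we may assume that $x_1$ occurs in $\zeta$, so that the element is $b$. Let $v$ be the fixed point in $K_b$. Either $u=v$ or $\zeta=\zeta[11]$. In both cases (A3) shows that the value is that of $P_{\zeta[11]}(v)$, which depends only on the ground atom.

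Define $\mathfrak A$ by giving presented atoms their values, and making all other non-logical atoms false. For every quantifier-free subformula $\beta$ of $\varphi$ and all $u,v\in K_b$, we then have
$$\mathfrak A\models\beta[b\cdot u,\,b,\,b\cdot v]\iff\mathfrak B\models\beta^\dagger[u,v].\tag{4}$$

By (3), any two neighbouring arguments of a presented atom, taken in either order, have the form $d,\,d\cdot u$. Hence, if a guard is true with $x_2=b$, each of its variables has a value of the form $b\cdot u$. So (4) covers every assignment satisfying a guard, and by (3) the numbers of witnesses in $\mathfrak A$ and $\mathfrak B$ agree. Thus $\mathfrak A\models\varphi$. ∎

Lemmas 2 and 3 give:

**Lemma 4.** *The (finite) satisfiability problem for $\mathcal{GAC}^3$ is in NExpTime, even in the presence of* pal.

### 3.2 The logics $\mathcal{GAC}_2^n$ for $n\ge4$

Removing variables one at a time is the method used for the fluted fragment in [16], for its extension with a transitive relation in [17], and for the adjacent fragment in [4]. From the last of these we also take the technique of defining a structure on primitive tuples. Those reductions work with unguarded normal forms. Ours must preserve guardedness, since otherwise finite satisfiability is undecidable in the base case. It must also leave the domain alone, since duplicating elements would disturb the counting formulas.

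Fix $n\ge4$ and a normal-form $\mathcal{GAC}_2^n$-sentence
$$\varphi=\varphi_0\wedge\forall\mathbf x_n\,\upsilon\wedge\bigwedge_{i=1}^s\forall\mathbf x_{n-1}\big(p_i(\mathbf x_{n-1})\to\exists x_n\,q_i(\mathbf x_n)\big).$$
Here $\varphi_0$ collects the conjuncts with fewer than $n$ variables, and so contains all the counting formulas. The formula $\upsilon$ is a conjunction of implications whose guards contain all of $x_1,\dots,x_n$. We may assume $s\ge1$.

Let $\sigma$ consist of the predicates of $\varphi$, equality, and the predicates pal of arity up to $n$. The *type* of an $m$-tuple is the set of adjacent $\sigma$-literals in $x_1,\dots,x_m$ that it satisfies. We identify types with their conjunctions. Every type of an $m$-tuple is realized in a structure with at most $m$ elements, so these *$m$-types* can be listed effectively.

We deal first with non-primitive $n$-tuples. Let $\varphi_1$ be the conjunction of $\varphi_0$ with the following consequences of $\varphi$:

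- $\forall\mathbf x_\ell\,\upsilon(\mathbf x_\ell^f)$, for each walk $f:[1,n]\to[1,\ell]$ with $\ell<n$;
- $\forall\mathbf x_\ell\big(p_i(\mathbf x_\ell^f)\to\exists x_{\ell+1}\,q_i(\mathbf x_\ell^f\,x_{\ell+1})\big)$, for each $i$ and each walk $f:[1,n-1]\to[1,\ell]$ with $f(n-1)=\ell<n-1$.

Since walks are surjective, $\varphi_1$ is a conjunction of $\mathcal{GAC}_2^{n-1}$-sentences.

Call an $(n-1)$-tuple *folded* if it has form (i), (ii) or (iv) of Lemma 1(b). Define
$$\omega_i:=q_i(\mathbf x_{n-1}x_{n-1})\ \vee\bigvee_{1\le r<n/2}\big(\mathrm{pal}(x_{n-2r+1}\cdots x_{n-1})\wedge q_i(\mathbf x_{n-r}\,x_{n-r-1}\cdots x_{n-2r})\big).$$
A tuple $\bar a$ satisfies $\omega_i$ just in case $q_i$ holds of some $\bar ad$ that ends in a doubled letter or in a palindrome of odd length at least 3.

Call $\bar a$ *$i$-needy* if it satisfies $p_i\wedge\neg\omega_i$ and is not folded. Call it *needy* if it is $i$-needy for some $i$. Since types record defects, being $i$-needy is a property of the type of $\bar a$, and is expressed by a quantifier-free formula $\nu_i$.

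**Lemma 5.** *Let $\bar a$ satisfy $p_i$ in a model of $\varphi_1$. If $\bar a$ is not $i$-needy, then $q_i$ holds of some tuple $\bar ad$. If $\bar a$ is $i$-needy, then every tuple $\bar ad$ satisfying $q_i$ is primitive.*

*Proof.* The first statement is clear if $\bar a$ satisfies $\omega_i$. Words of the forms (i), (ii) and (iv) are generated by $xay$, $axby$ and $yaxbz$ respectively, in each case by a walk ending at the last position. So if $\bar a$ is folded, $\varphi_1$ supplies $d$.

For the second statement, suppose $\bar ad$ satisfies $q_i$ and is not primitive. As $\bar a$ is not folded, the pattern given by Lemma 1(b) must involve the last letter. In case (i), $\bar ad$ ends in a doubled letter. In the other cases it ends in a palindrome of odd length at least 3. Hence $\bar a$ satisfies $\omega_i$, a contradiction. ∎

We turn to primitive $n$-tuples. For $(n-1)$-tuples $\alpha=a\bar c$ and $\beta=d\tilde c$, write $\alpha*\beta$ for the $n$-tuple $a\bar cd$. Every $n$-tuple has this form for a unique $\alpha$ and $\beta$. Its reversal is $\beta*\alpha$, so it is a palindrome just in case $\alpha=\beta$.

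If $\theta$ is the type of $\alpha*\beta$, write $\tilde\theta$ for the type of $\beta*\alpha$, and $\mathrm{hd}(\theta)$ for the type of $\alpha$. Both depend only on $\theta$. Call $\theta$ *good* if it is the type of a primitive tuple in some structure, and both $\theta$ and $\tilde\theta$ entail $\upsilon$.

**Lemma 6.** *Let $\theta$ be good, and let $w=\alpha*\beta$, where $\alpha\ne\beta$ have types $\mathrm{hd}(\theta)$ and $\mathrm{hd}(\tilde\theta)$ respectively. Then $w$ is primitive, and it can be given the type $\theta$ by redefining non-logical predicates only on words generated by $w$.*

*Proof.* Let $w_0$ be a primitive tuple of type $\theta$ in some structure. Neither $w$ nor $w_0$ is a palindrome, and all other possible defects are recorded in $\mathrm{hd}(\theta)$ or $\mathrm{hd}(\tilde\theta)$. So $w$ and $w_0$ have the same defects. By Lemma 1(b), $w$ is primitive. By Lemma 1(c), for walks $f$ and $g$ we have $w^f=w^g$ if and only if $w_0^f=w_0^g$.

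We may therefore declare, without ambiguity, that a non-logical predicate holds of $w^f$ just in case it holds of $w_0^f$. The same equivalence holds for pal, as we see by taking $g$ to be $f$ traversed backwards. Every other adjacent atom omits $x_1$ or $x_n$, and already has the right value. That value does not change, since its arguments form a word of primitive length less than $n$. ∎

Fix an $(n-2)$-tuple $\bar c$, and write $A\bar c=\{a\bar c\mid a\in A\}$. The sets $A\bar c$ and $A\tilde c$ are equal or disjoint, and needy tuples in either must find their witnesses in the other. We describe how they do so by an object of bounded size.

Let $T$ be the number of $(n-1)$-types, and put $N=6s(s+1)T$. A *certificate* $\Gamma$ consists of:

- non-empty sets $L,R\subseteq[1,N]$, either equal or disjoint;
- an $(n-1)$-type $\tau_j$ for each $j\in L\cup R$;
- a good type $\theta_{jk}$ for some of the pairs $\langle j,k\rangle\in(L\times R)\cup(R\times L)$ with $j\ne k$.

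We require:

- **(C1)** if $\theta_{jk}$ is defined, then $\theta_{kj}$ is defined, $\theta_{kj}=\tilde\theta_{jk}$ and $\mathrm{hd}(\theta_{jk})=\tau_j$;
- **(C2)** if $\tau_j$ is $i$-needy, then some $\theta_{jk}$ contains $q_i(\mathbf x_n)$.

We say that $\Gamma$ *fits* $\bar c$ in a structure if:

- **(F1)** $L=R$ just in case $\bar c=\tilde c$;
- **(F2)** there are distinct tuples $\alpha_j$ of type $\tau_j$ ($j\in L\cup R$), with $\alpha_j\in A\bar c$ for $j\in L$ and $\alpha_j\in A\tilde c$ for $j\in R$;
- **(F3)** every needy tuple in $A\bar c$ has type $\tau_j$ for some $j\in L$, and every needy tuple in $A\tilde c$ has type $\tau_j$ for some $j\in R$.

**Lemma 7.** *In a model of $\varphi$, every $(n-2)$-tuple $\bar c$ is fitted by some certificate.*

*Proof.* We adapt the construction with kings and circular witnessing of Grädel, Kolaitis and Vardi [7]. For each $i$-needy $\alpha\in A\bar c\cup A\tilde c$, choose $W_i(\alpha)$ such that $\alpha*W_i(\alpha)$ satisfies $q_i$. By Lemma 5, this tuple is primitive. Hence its type is good, and $W_i(\alpha)\ne\alpha$.

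The *colour* of $\alpha$ consists of its type together with the set, $A\bar c$ or $A\tilde c$, in which it lies. There are at most $2T$ colours. Call $\alpha$ a *king* if fewer than $3s$ tuples have its colour. For every colour $\kappa$ realized at least $3s$ times, pick distinct tuples $D(\kappa,h,i)$ of that colour, for $h\in\mathbb Z_3$ and $i\in[1,s]$.

Let $V$ consist of the kings, the tuples $W_i(\alpha)$ with $\alpha$ a king, and the tuples $D(\kappa,h,i)$. Then $|V|\le N$, and $V$ contains every realized colour. Give $D(\kappa,h,i)$ the *height* $h$, and give all other members of $V$ height 0.

Each $i$-needy $\alpha\in V$ now selects a partner $\beta\in V$. If $\alpha$ or $W_i(\alpha)$ is a king, let $\beta=W_i(\alpha)$. Otherwise let $\beta=D(\kappa,h+1,i)$, where $\kappa$ is the colour of $W_i(\alpha)$ and $h$ is the height of $\alpha$. In both cases $\beta\neq\alpha$, and $\beta$ has the colour of $W_i(\alpha)$. Label $\langle\alpha,\beta\rangle$ with the type $\theta$ of $\alpha*W_i(\alpha)$, and label $\langle\beta,\alpha\rangle$ with $\tilde\theta$.

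No pair receives conflicting labels. A pair containing a king can only receive its true type. Two non-kings cannot select each other, because such a selection raises the height by one modulo 3. Nor can a non-king select the same non-king for two values of $i$.

Number the members of $V$, and let $L$ and $R$ be the sets of numbers of those in $A\bar c$ and $A\tilde c$ respectively. Their types and the labels form a certificate that fits $\bar c$. ∎

**Lemma 8.** *From $\varphi$ we can compute a $\mathcal{GAC}_2^{n-1}$-sentence $\varphi'$ satisfiable over the same domains as $\varphi$. The time required is bounded by an elementary function of the size of $\varphi$, independently of $n$.*

*Proof.* Take a fresh $(n-2)$-ary predicate $r_\Gamma$ for each certificate $\Gamma$, and fresh $(n-1)$-ary predicates $e_1,\dots,e_N$. Let $\bar w$ have length $n-2$. We define $\varphi'$ as the conjunction of $\varphi_1$ with the following sentences, for all $i$ and $\Gamma$:

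$$\forall y\bar w\,\Big(p_i(y\bar w)\to\bigvee_{\Gamma'}\big(r_{\Gamma'}(\bar w)\vee r_{\Gamma'}(\tilde w)\big)\Big)\tag{5}$$
$$\forall\bar w\,\big(r_\Gamma(\bar w)\to\pm\mathrm{pal}(\bar w)\big),\quad\text{with positive sign just in case }L=R\tag{6}$$
$$\forall y\bar w\,\big(e_j(y\bar w)\to\neg e_k(y\bar w)\big)\qquad(j\ne k)\tag{7}$$
$$\forall\bar w\,\big(r_\Gamma(\bar w)\to\exists y\,(e_j(y\bar w)\wedge\tau_j(y\bar w))\big)\qquad(j\in L)\tag{8}$$
$$\forall y\bar w\,\Big(p_i(y\bar w)\wedge\nu_i(y\bar w)\wedge r_\Gamma(\bar w)\to\bigvee_{j\in L}\tau_j(y\bar w)\Big).\tag{9}$$

We also include the variants of (8) and (9) with $r_\Gamma(\tilde w)$ in place of $r_\Gamma(\bar w)$ and $R$ in place of $L$. There are at most doubly exponentially many types and triply exponentially many certificates, which gives the time bound.

Suppose $\mathfrak A\models\varphi$. From each set $\{\bar c,\tilde c\}$ choose one member and, by Lemma 7, a certificate $\Gamma$ fitting it. Let $r_\Gamma$ hold of that member, and let $e_j$ hold of the tuple $\alpha_j$ from (F2). Each $(n-1)$-tuple lies in $A\bar c\cup A\tilde c$ for exactly one set $\{\bar c,\tilde c\}$, so (7) holds. The other new sentences follow from (F1)–(F3). Thus $\mathfrak A$ expands to a model of $\varphi'$.

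Conversely, suppose $\mathfrak A\models\varphi'$. By (6)–(9), whenever $r_\Gamma$ holds of $\bar c$, the certificate $\Gamma$ fits $\bar c$. For each set $\{\bar c,\tilde c\}$ having a member that satisfies some $r_\Gamma$, fix one such member $\bar c$, one such $\Gamma$, and tuples $\alpha_j$ as in (F2). Put $J(\alpha_j)=j$. For every other needy $\alpha\in A\bar c\cup A\tilde c$, let $J(\alpha)$ be an index given by (F3). Whenever $\theta_{J(\alpha)k}$ is defined, give $\alpha*\alpha_k$ that type. Since $\alpha\ne\alpha_k$, this is possible by (C1) and Lemma 6.

No tuple is assigned twice. A tuple and its reversal are both assigned only if they have the forms $\alpha_j*\alpha_k$ and $\alpha_k*\alpha_j$, and then the assignments agree by (C1). If neither a primitive $n$-tuple nor its reversal is assigned, make all non-logical predicates false on the words it generates.

By Lemma 1(a), primitive $n$-tuples that are not equal up to reversal generate disjoint sets of words, all of primitive length $n$. So these changes can be made simultaneously. Call the result $\mathfrak A'$. An adjacent atom with fewer than $n$ variables is only ever evaluated on words of primitive length less than $n$. Hence $\mathfrak A'\models\varphi_1$, and all $(n-1)$-types are unchanged.

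We check that $\mathfrak A'\models\varphi$. Non-primitive $n$-tuples satisfy $\upsilon$ because of $\varphi_1$. Assigned tuples and their reversals satisfy $\upsilon$ because their types are good. The remaining $n$-tuples falsify every guard in $\upsilon$. Finally, let $\alpha$ satisfy $p_i$. If $\alpha$ is not $i$-needy, it has a witness by Lemma 5. If it is, then $J(\alpha)$ is defined by (5), and (C2) supplies a witness. ∎

**Lemma 9.** *The (finite) satisfiability problem for $\mathcal{GAC}_2$ is in Tower. For each fixed $n$, the corresponding problem for $\mathcal{GAC}_2^n$ is elementary.*

*Proof.* Apply Lemmas 2 and 8 alternately until three variables remain, and then apply Lemma 4. Each round causes a fixed elementary increase in size. The number of rounds is less than the number of variables. ∎

### 3.3 Lower bounds

The predicate pal is not used from here on.

A *tiling system* consists of a finite set of tiles, a corner tile, and two binary relations $H_1,H_2$ on the tiles. It *tiles the square of side $S$* if $[0,S-1]^2$ can be labelled with tiles so that the origin has the corner tile, and the tiles at $P$ and $P+\mathbf e_i$ are always related by $H_i$. Here $\mathbf e_1,\mathbf e_2$ are the unit vectors. Let a tiling system be given, together with $K\geq 1$ in unary. By the usual simulation of Turing machines, deciding whether it tiles the square is NExpTime-hard for $S=2^K$, and Tower-hard for $S=\mathrm{tow}(K)$ (see [5, 18]).

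Take unary predicates $\mathrm{cell}$, $\mathrm{first}_i$, $\mathrm{last}_i$ and ternary predicates $h_i$, for $i=1,2$. A sentence $\chi$, possibly with further predicates, *provides coordinates up to $S$* if the following hold.

1. In every model of $\chi$, the cells can be given positions in $[0,S-1]^2$ with two properties. First, $\mathrm{first}_i$ (respectively, $\mathrm{last}_i$) holds of a cell just in case its $i$th coordinate is $0$ (respectively, $S-1$). Second, if $a,a'$ are cells and $h_i(a,b,a')$ holds, then the position of $a'$ is that of $a$ plus $\mathbf e_i$.
2. Some finite model of $\chi$ has exactly one cell at each position, and an element $b$ such that $h_i$ consists of all triples $aba'$ in which the position of $a'$ is that of $a$ plus $\mathbf e_i$.

The next lemma carries out an argument of Tobies [20] among the neighbours of a single element.

**Lemma 10.** *Given a tiling system, we can compute in polynomial time a $\mathcal{GAC}^3$-sentence $\psi$ with the following property. If $\chi$ provides coordinates up to $S$, then $\chi\wedge\psi$ has a finite model when the system tiles the square of side $S$, and has no model otherwise.*

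*Proof.* We use fresh predicates root and $g$, and a fresh unary predicate for each tile. Let $\psi$ state that every cell has exactly one tile, that cells satisfying $\mathrm{first}_1\wedge\mathrm{first}_2$ have the corner tile, that $g(x_1,x_2)$ implies $\mathrm{cell}(x_2)$, and that:
$$\exists x_1\,\mathrm{root}(x_1)\wedge\forall x_1\big(\mathrm{root}(x_1)\to\exists^{=1}x_2\,(g(x_1,x_2)\wedge\mathrm{first}_1(x_2)\wedge\mathrm{first}_2(x_2))\big)$$
$$\forall x_1x_2\big(g(x_2,x_1)\wedge\neg\mathrm{last}_i(x_1)\to\exists^{=1}x_3\,h_i(x_1,x_2,x_3)\big)$$
$$\forall x_1x_2\big(g(x_2,x_1)\wedge\neg\mathrm{first}_i(x_1)\to\exists x_3\,h_i(x_3,x_2,x_1)\big)$$
$$\forall\mathbf x_3\Big(h_i(\mathbf x_3)\to g(x_2,x_1)\wedge g(x_2,x_3)\wedge\bigvee_{\langle t,t'\rangle\in H_i}(t(x_1)\wedge t'(x_3))\Big).$$

Given a tiling, expand the model in condition 2 by making $b$ the root, joining it by $g$ to every cell, and copying the tiles.

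Conversely, let $b$ be a root in a model of $\chi\wedge\psi$, and consider only the cells $a$ with $g(b,a)$. We show, by induction on the sum of the coordinates, that exactly one lies at each position. For the origin this is explicit. Suppose $a$ is the only cell at $P$, and that $P+\mathbf e_i$ is in the square. There is exactly one $a'$ with $h_i(a,b,a')$, and it lies at $P+\mathbf e_i$. Any cell at $P+\mathbf e_i$ has an $h_i$-predecessor at $P$, which must be $a$. So that cell is $a'$.

Thus cells at neighbouring positions are related by $h_i$, and their tiles form a tiling. ∎

**Theorem 11.** *The satisfiability and finite satisfiability problems for $\mathcal{GAC}^3$ are NExpTime-complete.*

*Proof.* Membership is Lemma 4. For hardness, encode positions in binary by $2K$ unary predicates. Polynomial-size quantifier-free formulas define $\mathrm{first}_i$ and $\mathrm{last}_i$. Others, guarded by $h_i(\mathbf x_3)$, compare the positions of $x_1$ and $x_3$. This provides coordinates up to $2^K$, and Lemma 10 applies. ∎

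For larger squares we use nested counters, in the manner of Stockmeyer [19] and of the lower bound for the fluted fragment [16]. The digits of a counter are counters of the next level down. Since quantification is guarded, we cannot simply range over all pairs of digits of two counters. Instead we visit the digits one by one, alternating between the two ends of a tuple. Counting of rank two ensures that each digit is unique, so that none is missed.

For $0\le k\le K$, take unary predicates $\mathrm{ctr}_k$, $\min_k$ and $\max_k$. Elements satisfying $\mathrm{ctr}_k$ are *$k$-counters*. For $\kappa\in\{0,1\}$ and $3\le m\le5+2(K-k)$, take an $m$-ary predicate $\mathrm{add}^\kappa_{k,m}$. We omit $m$, which is clear from the arguments.

**Lemma 12.** *We can compute, in time polynomial in $K$, a $\mathcal{GAC}_2$-sentence $\chi_K$ with the following properties.*

(a) *In every model, the $k$-counters can be given values in $[0,\mathrm{tow}(k)-1]$ so that $\min_k$ and $\max_k$ hold of a $k$-counter just in case its value is $0$ and $\mathrm{tow}(k)-1$ respectively. Moreover, if $\mathrm{add}_k^\kappa$ holds of a tuple whose ends are $k$-counters, then the value of the last is that of the first plus $\kappa$.*

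(b) *Over any sufficiently large finite domain, $\chi_K$ has a model with exactly one $k$-counter of each value, in which $\mathrm{add}_k^\kappa$ holds of every tuple whose ends are so related.*

*Proof.* For $k=0$, we state that a 0-counter satisfies exactly one of $\min_0$ and $\max_0$. We also state that $\mathrm{add}_0^0(\bar w)$ implies $\min_0(w_1)\leftrightarrow\min_0(w_m)$, and that $\mathrm{add}_0^1(\bar w)$ implies $\min_0(w_1)\wedge\max_0(w_m)$. This gives (a) for $k=0$.

For each $k<K$, we add the following, using binary predicates $\mathrm{dig}_k$ and bit:
$$\forall x_1x_2\big(\mathrm{dig}_k(x_1,x_2)\to\mathrm{ctr}_k(x_2)\big)$$
$$\forall x_1\big(\mathrm{ctr}_{k+1}(x_1)\to\exists^{=1}x_2\,(\mathrm{dig}_k(x_1,x_2)\wedge\mathrm{min}_k(x_2))\big)$$
$$\forall x_1x_2\big(\mathrm{dig}_k(x_2,x_1)\wedge\neg\mathrm{max}_k(x_1)\to\exists^{=1}x_3\,(\mathrm{add}_k^1(x_1,x_2,x_3)\wedge\mathrm{dig}_k(x_2,x_3))\big)$$
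$$\forall x_1x_2\big(\mathrm{dig}_k(x_2,x_1)\wedge\neg\mathrm{min}_k(x_1)\to\exists x_3\,(\mathrm{add}_k^1(x_3,x_2,x_1)\wedge\mathrm{dig}_k(x_2,x_3))\big).$$

Assume (a) for $k$. By the induction used in Lemma 10, a $(k+1)$-counter $b$ has exactly one digit $a_j$ of each value $j<\mathrm{tow}(k)$. Define the value of $b$ to be the number whose $j$th bit is 1 just in case $\mathrm{bit}(b,a_j)$ holds. We add guarded sentences stating that a $(k+1)$-counter satisfies $\min_{k+1}$ just in case none of its digits has its bit set, and $\max_{k+1}$ just in case all do.

For each arity $m$ of $\mathrm{add}_{k+1}^\kappa$, take $(m+1)$-ary predicates $l^0,l^1,r^0,r^1$, fresh for this $k$ and $m$. Write $\mathrm{bit}^1$ for bit and $\mathrm{bit}^0$ for its negation. With $|\bar w|=m$ and $i,i',\lambda$ ranging over $\{0,1\}$, add:
$$\forall\bar w\big(\mathrm{add}_{k+1}^\kappa(\bar w)\to\exists y\,(l^\kappa(y\bar w)\wedge\mathrm{dig}_k(w_1,y)\wedge\mathrm{min}_k(y))\big)\tag{10}$$
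$$\begin{aligned}\forall y\bar w\Big(l^\kappa(y\bar w)\to\exists z\Big(&\mathrm{add}_k^0(y\bar wz)\wedge\mathrm{dig}_k(w_m,z)\ \wedge\\&\bigvee_{i+\kappa=i'+2\lambda}\big(\mathrm{bit}^i(w_1,y)\wedge\mathrm{bit}^{i'}(w_m,z)\wedge r^\lambda(\bar wz)\big)\Big)\Big)\end{aligned}\tag{11}$$
$$\forall\bar wz\big(r^\kappa(\bar wz)\wedge\neg\mathrm{max}_k(z)\to\exists y\,(\mathrm{add}_k^1(z\tilde wy)\wedge\mathrm{dig}_k(w_1,y)\wedge l^\kappa(y\bar w))\big)\tag{12}$$
$$\forall\bar wz\big(r^1(\bar wz)\to\neg\mathrm{max}_k(z)\big).\tag{13}$$

Suppose $\mathrm{add}_{k+1}^\kappa$ holds of a tuple $\bar b$ whose ends are $(k+1)$-counters, with digits $a_j$ and $d_j$ respectively. Let $\kappa_j$ be the carry into position $j$ when $\kappa=\kappa_0$ is added to the value of the first. By (10), $l^{\kappa_0}(a_0\bar b)$ holds.

Suppose $l^{\kappa_j}(a_j\bar b)$ holds. By (a) for $k$, the witness in (11) is $d_j$. So $d_j$ carries the $j$th bit of the sum, and $r^{\kappa_{j+1}}(\bar bd_j)$ holds. If $j$ is not the last position, the witness in (12) is $a_{j+1}$, and we continue. If it is, (13) shows that there is no overflow. This proves (a) for $k+1$.

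For (b), take the $k$-counters to be distinct elements $\langle k,v\rangle$ with $v<\mathrm{tow}(k)$. Make every $k$-counter a digit of every $(k+1)$-counter, and give bit, $\min_k$, $\max_k$ and $\mathrm{add}_k^\kappa$ their exact intended meanings. For a tuple $\bar b$ with ends $\langle k+1,u\rangle$ and $\langle k+1,v\rangle$, and for $a=\langle k,j\rangle$, put
$$l^\kappa(a\bar b)\iff\lfloor v/2^j\rfloor=\lfloor u/2^j\rfloor+\kappa,\qquad r^\kappa(\bar ba)\iff\lfloor v/2^{j+1}\rfloor=\lfloor u/2^{j+1}\rfloor+\kappa.$$
Let $l^\kappa$ and $r^\kappa$ be false elsewhere. Then (10)–(13) state the rules of binary addition, and the other conjuncts are immediate. ∎

**Theorem 13.** *The satisfiability and finite satisfiability problems for $\mathcal{GAC}_2$ are Tower-complete.*

*Proof.* Membership is Lemma 9. For hardness, conjoin $\chi_K$ with the following sentences, for $i,j\in\{1,2\}$. Here $|\bar w|=3$, the predicates $\mathrm{co}_j$ and $f_{ij}$ are fresh, and $\delta_{ij}$ is 1 if $i=j$ and 0 otherwise.
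$$\forall x_1\big(\mathrm{cell}(x_1)\to\exists^{=1}x_2\,\mathrm{co}_j(x_1,x_2)\big)$$
$$\forall x_1x_2\big(\mathrm{co}_j(x_1,x_2)\to\mathrm{ctr}_K(x_2)\wedge(\mathrm{first}_j(x_1)\leftrightarrow\mathrm{min}_K(x_2))\wedge(\mathrm{last}_j(x_1)\leftrightarrow\mathrm{max}_K(x_2))\big)$$
$$\forall\bar w\big(h_i(\bar w)\to\exists y\,(f_{ij}(y\bar w)\wedge\mathrm{co}_j(w_1,y))\big)$$
$$\forall y\bar w\big(f_{ij}(y\bar w)\to\exists z\,(\mathrm{add}_K^{\delta_{ij}}(y\bar wz)\wedge\mathrm{co}_j(w_3,z))\big).$$

Take the $j$th coordinate of a cell to be the value of its unique $\mathrm{co}_j$-successor. Condition 1 then follows from Lemma 12(a). For condition 2, use Lemma 12(b) on a domain with room for one cell per position, and let $f_{ij}(y\bar w)$ mean $h_i(\bar w)\wedge\mathrm{co}_j(w_1,y)$. Thus the sentence provides coordinates up to $\mathrm{tow}(K)$, and Lemma 10 applies. ∎

## 4 Counting of higher rank

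Counting of rank two can set up a bijection between two sets of neighbours of one element. Counting of rank three can do so for the neighbours of two different elements, and so can pass an unbounded number along a path. The combination of counting with reversed relations is also the source of undecidability in [10]. We show that it remains fatal when all quantification is guarded.

A *two-counter machine* has a finite set of states, an initial state $q_0$, a halting state $q_h$, and a transition function. Given a state $q\ne q_h$ and the information as to which counters are positive, this function returns a state $q'$ and changes $\epsilon_1,\epsilon_2\in\{-1,0,1\}$. An empty counter is never decremented. Halting from empty counters is $\Sigma_1^0$-complete [11].

We may assume that a halting run ends with empty counters, and that in a non-halting run the counters are unbounded. To secure the latter, add a counter that counts steps, and then apply Minsky's simulation of several counters by two.

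**Theorem 14.** *The satisfiability problem for $\mathcal{GAC}^4$ is $\Pi_1^0$-complete, and its finite satisfiability problem is $\Sigma_1^0$-complete. This holds even if every counting quantifier is $\exists^{\le1}$ and all but one have rank one.*

*Proof.* The upper bounds hold for first-order logic. For the lower bounds, fix a machine $M$. We use the following predicates, with $k=1,2$:

- a unary predicate for each state, and unary predicates $\mathrm{pos}_k$, $\mathrm{inc}_k$, $\mathrm{dec}_k$;
- binary predicates $e$, $c_k$, $m_k$;
- a ternary predicate $r$ and a quaternary predicate $t$.

The relation $e$ links consecutive configurations. The value of counter $k$ at $b$ is the cardinality of the set $C_k(b)=\{a\mid c_k(a,b)\}$, whose members we call *tokens*. The relation $m_k$ marks the token that is gained or lost in a step. Abbreviate
$$\mathrm{out}_k(y,x):=c_k(y,x)\wedge\neg(m_k(y,x)\wedge\mathrm{dec}_k(x)),$$
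$$\mathrm{in}_k(y,x):=c_k(y,x)\wedge\neg(m_k(y,x)\wedge\mathrm{inc}_k(x)).$$

The conjuncts of our sentence $\varphi_M$ fall into five groups.

**(U1)** Successors, predecessors and marked tokens are unique:
$$\forall x_1\exists^{\le1}x_2\,e(x_1,x_2),\qquad\forall x_1\exists^{\le1}x_2\,e(x_2,x_1),\qquad\forall x_1\exists^{\le1}x_2\,m_k(x_2,x_1).$$

**(U2)** The predicate $\mathrm{pos}_k$ identifies the non-empty counters, and each of these has a marked token:
$$\forall x_1x_2\big(c_k(x_1,x_2)\to\mathrm{pos}_k(x_2)\big),\qquad\forall x_1\big(\mathrm{pos}_k(x_1)\to\exists x_2\,(c_k(x_2,x_1)\wedge m_k(x_2,x_1))\big).$$

**(U3)** The relation $t$ is closed under reversal, and its first three arguments determine the fourth:
$$\forall\mathbf x_4\big(t(\mathbf x_4)\to t(x_4,x_3,x_2,x_1)\wedge r(\mathbf x_3)\big),\qquad\forall\mathbf x_3\big(r(\mathbf x_3)\to\exists^{\le1}x_4\,t(\mathbf x_4)\big).$$

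**(U4)** Tokens are matched in both directions:
$$\forall x_1x_2\big(\mathrm{out}_k(x_1,x_2)\to\exists x_3x_4\,(t(\mathbf x_4)\wedge e(x_2,x_3)\wedge\mathrm{in}_k(x_4,x_3))\big),$$
$$\forall x_1x_2\big(\mathrm{in}_k(x_1,x_2)\to\exists x_3x_4\,(t(\mathbf x_4)\wedge e(x_3,x_2)\wedge\mathrm{out}_k(x_4,x_3))\big).$$

**(U5)** Some element satisfies $q_0\wedge\neg\mathrm{pos}_1\wedge\neg\mathrm{pos}_2$, and for each transition,
$$\forall x_1\big(q(x_1)\wedge\pm\mathrm{pos}_1(x_1)\wedge\pm\mathrm{pos}_2(x_1)\to\exists x_2\,(e(x_1,x_2)\wedge q'(x_2)\wedge\mu_1\wedge\mu_2)\big).$$
The signs are those under which the transition applies, and
$$\mu_k=\begin{cases}\mathrm{dec}_k(x_1)\wedge\neg\mathrm{inc}_k(x_2)&\text{if }\epsilon_k=-1,\\ \neg\mathrm{dec}_k(x_1)\wedge\neg\mathrm{inc}_k(x_2)&\text{if }\epsilon_k=0,\\ \neg\mathrm{dec}_k(x_1)\wedge\mathrm{inc}_k(x_2)\wedge\mathrm{pos}_k(x_2)&\text{if }\epsilon_k=1.\end{cases}$$

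Say that $b$ *represents* the configuration $\langle q,n_1,n_2\rangle$ if $q(b)$ holds and $|C_k(b)|=n_k$ for $k=1,2$.

**Claim 15.** *In any model of $\varphi_M$, every configuration in the run of $M$ is represented.*

*Proof.* Suppose $e(b,c)$ holds. Let $O=\{a\mid\mathrm{out}_k(a,b)\}$ and $I=\{d\mid\mathrm{in}_k(d,c)\}$. By (U3), the relation $\{\langle a,d\rangle\mid t(a,b,c,d)\}$ is a partial injection. Since $c$ is the only successor of $b$, the first sentence of (U4) shows that it maps all of $O$ into $I$. Since $b$ is the only predecessor of $c$, the second shows that its inverse maps all of $I$ into $O$. Hence $|O|=|I|$.

The initial configuration is represented, by (U2) and (U5). Let $b$ represent a non-halting configuration. By (U2), the antecedent in (U5) for the appropriate transition holds at $b$. Let $c$ be its witness. By (U1) and (U2), every non-empty counter has exactly one marked token. So $|O|$ is $|C_k(b)|-1$ if $\epsilon_k=-1$, and $|C_k(b)|$ otherwise. Similarly, $|C_k(c)|$ is $|I|+1$ if $\epsilon_k=1$, and $|I|$ otherwise. Thus $|C_k(c)|=|C_k(b)|+\epsilon_k$, and $c$ represents the next configuration. ∎

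We next construct a model of $\varphi_M$. Let the $j$th configuration of the run have counter values $n_{j,1},n_{j,2}$. Take an element $b_j$ for each $j$, and tokens $\langle j,k,h\rangle\in C_k(b_j)$ for $1\le h\le n_{j,k}$. Mark the token with $h=n_{j,k}$. Let $e$ join $b_j$ to $b_{j+1}$, and let the unary predicates describe the run. Let $t$ consist of the tuples
$$\big(\langle j,k,h\rangle,\ b_j,\ b_{j+1},\ \langle j+1,k,h\rangle\big),\qquad 1\le h\le\min(n_{j,k},n_{j+1,k}),$$
and their reversals. Let $r$ hold of all triples.

The tokens in the displayed tuples are exactly those satisfying $\mathrm{out}_k$ at $b_j$ and $\mathrm{in}_k$ at $b_{j+1}$. The first configuration has no tokens, and nor does the last, if there is one. So (U4) holds, and the other groups are immediate. This model is finite if $M$ halts. If $M$ does not halt, no element satisfies $q_h$.

If $M$ does not halt, its counters are unbounded, so by Claim 15 every model of $\varphi_M$ is infinite. If $M$ halts, then by Claim 15 every model has an element satisfying $q_h$. Hence $\varphi_M$ is finitely satisfiable if and only if $M$ halts, and $\varphi_M\wedge\forall x_1\neg q_h(x_1)$ is satisfiable if and only if $M$ does not halt. ∎

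The sentences in this proof and in Section 3.3 use very little of the freedom that adjacency allows. Inspection of them gives the following.

**Corollary 16.** *The lower bounds of Theorems 11, 13 and 14 hold for sentences in which, apart from trivial guards, equality does not occur and the arguments of every atom are consecutive variables in increasing or decreasing order.*

## 5 Conclusions

We have determined when the guarded adjacent fragment with counting is decidable, both in terms of the number of variables and in terms of the rank of counting. Three variables give NExpTime-completeness, and four give undecidability. Rank two gives Tower-completeness, and rank three gives undecidability. In particular, $\mathcal{GAC}_2$ is a decidable common extension of $\mathcal{GA}$ and $\mathcal{GC}^2$. It allows binary relations and their inverses to be declared functional, which the full guarded fragment does not tolerate.

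Three questions remain. First, the logic $\mathcal{GAC}_1$ is decidable by Lemma 9 and 2-ExpTime-hard by [4], but we do not know whether it is elementary: Lemma 12 uses rank two to make digits unique. Second, we have not determined the exact complexity of $\mathcal{GAC}_2^n$ for fixed $n\ge4$. Third, we have not treated counting of rank zero, which would supply nominals. The covering in Lemma 3 multiplies every element, so that extension would need a different base case.
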